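\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rf}{\mathcal{R}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Error estimates for Gaussian beams at an arbitrary convex obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an error estimate for a Gaussian beam approximation of a time-harmonic plane wave scattered by a sound-soft obstacle. The obstacle is an arbitrary convex body in any dimension, so rays may graze it to any order and may hit edges and vertices. When the width of each reflected beam is adapted to its angle of incidence, the local $L^2$ error is $O(k^{-1/4})$ up to a power of $\log k$, where $k$ is the wave number. The exponent is sharp for every obstacle. The same construction justifies the Kirchhoff approximation, with a rate, for all convex bodies.
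\end{abstract}

\maketitle

\section{Introduction}

Geometrical optics fails in two kinds of places: at caustics, where rays focus, and at shadow boundaries, where rays graze an obstacle or meet one of its edges. Superpositions of Gaussian beams \cite{Ralston} overcome the first difficulty. This paper is about the second.

Without obstacles, the accuracy of Gaussian beams in terms of the wave number $k$ has been studied in detail. First order beams have relative $L^2$ error $O(k^{-1/2})$, also through caustics \cite{LRRT,LRT13}, and $O(k^{-1})$ for the Schr\"odinger equation \cite{Zheng}. Pointwise errors were estimated in \cite{LRT16}, and sharply on a model fold caustic by Lafitte and Runborg \cite{LR}. When there is a boundary, the error estimates that we know of require the rays to meet it transversally \cite{BHR,BAA}, which excludes shadow boundaries. Killip, Visan and Zhang \cite{KVZ} reflect Gaussian wave packets at a smooth, strictly convex obstacle and discard the nearly tangent ones, but their aim is a qualitative convergence result.

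The exact solution is itself understood only for special obstacles. For smooth boundaries with positive curvature, high frequency asymptotics were justified in \cite{ML,Majda}, and Melrose and Taylor \cite{MT} gave complete expansions. For smooth convex obstacles with contact of higher order, Wang and Williams \cite{WW}, following Cheverry \cite{Cheverry}, proved that leading order geometrical optics converges for the wave equation. They need additional geometric hypotheses and give no rate. Convex polygons are treated in \cite{CL}; see also the survey \cite{CGLS}. To our knowledge there is no error estimate for Gaussian beams in the presence of a shadow boundary, and no high frequency approximation with a proven rate for a general convex obstacle.

Our purpose is to give both. Let $B_r$ be the ball of radius $r$ about the origin of $\R^d$, $d\ge2$, and let $K$ be a compact convex set with
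\begin{equation}\label{fat}
 B_\rho\subset K\subset \overline{B_1}.
\end{equation}
Every convex body has this property for some $\rho>0$ after translation and scaling, and nothing else is assumed. Put $\Omega=\R^d\setminus K$ and $\Gamma=\partial K$, and write $x=(y,t)\in\R^{d-1}\times\R$. We consider
\begin{equation}\label{HH}
 \Delta u+k^2u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,\qquad u-e^{ikt}\ \text{ outgoing}.
\end{equation}
The approximation $u_{GB}$ is given by the explicit formula \eqref{ugb}. It consists of the incident wave outside the geometrical shadow, and one Gaussian beam for each specularly reflected ray, apart from a small set of rays that are discarded. The main result is as follows.

\begin{thm}\label{main}
Let $R\ge4$. There are constants $c,C,k_0>0$, depending only on $d,\rho,R$, and $m$, depending only on $d$, such that for every convex $K$ satisfying \eqref{fat} and every $k\geq k_0$,
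$$
 c\,k^{-1/4}\le \|u_{GB}-u\|_{L^2(\Omega\cap B_R)}\le C(\log k)^m k^{-1/4}.
$$
\end{thm}

The beams thus converge at the same rate, up to logarithms, for a ball, a cube, or a body whose edges are dense in its boundary. The lower bound comes from the Fresnel layer around the shadow boundary. Since $u_{GB}$ jumps there, the error cannot be small in the maximum norm.

The proof also gives the Kirchhoff, or physical optics, approximation. Let $\nu$ be the outer unit normal of $K$, let $\Gamma_0$ be the illuminated part of $\Gamma$, and let $D\subset\R^{d-1}$ be the interior of the projection of $K$ along the $t$-axis.

\begin{thm}\label{kirchhoff}
With constants as in Theorem~\ref{main},
$$
 k^{-1}\big\|\partial_\nu u-2\cdot\one_{\Gamma_0}\partial_\nu e^{ikt}\big\|_{L^2(\Gamma)}\le C(\log k)^mk^{-1/4}.
$$
In particular, the total scattering cross section is $2|D|+O((\log k)^mk^{-1/4})$.
\end{thm}

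We do not claim that the exponent in Theorem~\ref{kirchhoff} is optimal. Curved incident fronts, variable media and other boundary conditions are not treated.

No parametrix is used. As in Kirchhoff's heuristic argument, and in \cite{KVZ}, each beam is reflected in a tangent plane. If its ray makes an angle of size $\theta$ with that plane, we give it a waist of about $1/(k\theta)$, instead of the usual $k^{-1/2}$. This is, up to logarithms, the smallest waist for which the whole beam leaves the plane. The boundary residual is then controlled by the total variation of the normal, which convexity bounds. The residual is rough, and we remove it with a damped wave on a graph domain. The estimate for that wave rests on a Rellich identity of the kind used for Lipschitz domains in \cite{JK}, in a form that does not depend on the Lipschitz constant.

Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:exact} discusses the exact solution. The approximation is constructed in Section~\ref{sec:GB}. Sections~\ref{sec:beams}, \ref{sec:res} and \ref{sec:sol} contain the estimates of the beams, of the boundary residual and of its correction. The theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:convex} collects the facts about convex functions that we use.

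\section{Preliminaries}\label{sec:prel}

We set
$$
 n=d-1,\quad \omega=(0,\dots,0,1),\quad P=\Delta+k^2,\quad L=\log k,\quad \delta=k^{-1/2},
$$
and $\jb{q}=(1+|q|^2)^{1/2}$. We always take $k\ge k_0$. Constants depend only on $d,\rho,R$ and on indicated indices. We write $X\lesssim Y$ if $X\le CL^mY$ with $m=m(d)$. A function is \emph{negligible} on a set if each of its derivatives is $O(k^{-N}\jb{x}^{-N})$ there for every $N$, uniformly in all parameters.

Two smooth cut-off functions with values in $[0,1]$ are fixed. The function $\psi$ is even, equals one on $[-1,1]$ and vanishes outside $(-2,2)$. The function $\kappa$ equals one on $[-R,\infty)$ and vanishes on $(-\infty,-R-1]$.

For $y\in D$ let $h(y)=\min\{t:(y,t)\in K\}$ and $x_y=(y,h(y))$. The function $h$ is convex and $|h|\le1$. Statements about the gradient of a convex function always refer to the points where it exists. The illuminated boundary and the shadow are
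$$
 \Gamma_0=\{x_y:y\in D\},\qquad \Sigma=\{(y,t):y\in D,\ t>h(y)\}.
$$
On $\Gamma_0$ we have
$$
 \nu=\theta(y)\,(\nabla h(y),-1),\qquad dS=\frac{dy}{\theta(y)},\qquad \theta(y):=\frac1{\jb{\nabla h(y)}}.
$$
Thus $\theta(y)$ is the sine of the angle between the incident ray and $\Gamma$. Let $D_r=\{y\in D:\dist(y,\partial D)>r\}$. By (P1) and (P2) in Section~\ref{sec:convex},
\begin{equation}\label{geo}
 \jb{\nabla h}\le \frac3r\ \text{ on }D_r,\qquad |D\setminus D_r|\le Cr,\qquad \int_D\jb{\nabla h}\,dy\le C,
\end{equation}
for $0<r\le1$. We write $\osc_Bf=\sup_{y,y'\in B}|f(y)-f(y')|$.

We shall integrate by parts on Lipschitz domains. If $w\in H^1$, $\Delta w\in L^2$ and the trace of $w$ is in $H^1$, then the normal derivative of $w$ is in $L^2$ \cite[Theorem 4.24]{McLean}. Moreover, $w$ can be approximated by smooth functions in all these norms \cite{CD}. Identities of Rellich type therefore hold for such $w$.

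\section{The exact solution and its stability}\label{sec:exact}

We call $w$ \emph{outgoing} if, for fixed $k$,
$$
 w=O(|x|^{-n/2}),\qquad \nabla w-ik\frac{x}{|x|}w=O(|x|^{-n/2-1}),\qquad |x|\to\infty.
$$
Problem \eqref{HH} has a unique solution $u\in H^1_{\rm loc}(\overline\Omega)$; see \cite{McLean}. By stationary phase, a function
\begin{equation}\label{herglotz}
 \chi(x)\int_{S^n}g(\xi)e^{ik\xi\cdot x}\,dS(\xi)
\end{equation}
is outgoing in the following situation. The density $g$ is smooth and supported in an open hemisphere $\{\xi\cdot\eta>0\}$. For large $|x|$, the factor $\chi$ is a smooth function of $x\cdot\eta$ which equals one near $+\infty$ and zero near $-\infty$.

The stability estimate we need is essentially due to Morawetz and Ludwig \cite{ML}. A proof is included in the Appendix.

\begin{lem}\label{stab}
Suppose that $w\in H^1_{\rm loc}(\overline\Omega)$ is outgoing and vanishes on $\Gamma$, and that $\jb{x}Pw\in L^2(\Omega)$. Then
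$$
 k\|\jb{x}^{-1}w\|_{L^2(\Omega)}+\|\partial_\nu w\|_{L^2(\Gamma)}\le C\|\jb{x}Pw\|_{L^2(\Omega)}.
$$
\end{lem}

\section{Construction of the Gaussian beam approximation}\label{sec:GB}

\subsection{A single beam}

For $0<\theta\le1$ define
$$
 g_\theta(\xi)=\psi\Big(\frac{40|\xi-\omega|}{\theta}\Big)\exp\Big(-\frac{L^2|\xi-\omega|^2}{2\theta^2}\Big),
$$
and
\begin{equation}\label{beam}
 b_\theta(x)=\Big(\frac k{2\pi}\Big)^n\int_{S^n}g_\theta(\xi)e^{ik\xi\cdot x}\,dS(\xi),\qquad
 \Lambda_\theta=\frac{L^2}{k\theta}.
\end{equation}
Then $Pb_\theta=0$. This is a Gaussian beam along the $t$-axis, focused at the origin with waist $\ell=L/(k\theta)$. On $t=0$ it is, to leading order, $(2\pi\ell^2)^{-n/2}e^{-|y|^2/2\ell^2}$. Without the factor $\psi$, which changes it by $O(k^{-N})$, it is the nonsingular form of the complex source beam \cite{Deschamps}. The choice $\theta=L\delta$ gives the usual waist $k^{-1/2}$.

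For $q\in\R^n$ let $\Rf_q$ be the orthogonal reflection in the hyperplane $t=q\cdot y$. With $\theta=1/\jb q$,
\begin{equation}\label{refl}
 \Rf_q(y,t)=(y+2\theta^2\sigma q,\ t-2\theta^2\sigma),\qquad \sigma=t-q\cdot y.
\end{equation}

\subsection{Gaussian beam superposition}

The incident ray through $(z,0)$, $z\in D$, hits $\Gamma$ at $x_z$. Its reflected beam is the mirror image, in the tangent plane at $x_z$, of a beam focused at that point:
$$
 v_{\rm beam}(x;z)=e^{ikh(z)}\,b_{\theta(z)}\big(\Rf_{\nabla h(z)}(x-x_z)\big).
$$
We use it in the half space
$$
 H_z=\{(y,t):t<h(z)+\nabla h(z)\cdot(y-z)\},
$$
which is disjoint from $K\cup\Sigma$.

A ray is discarded if the boundary bends too much under its beam. Put $\Lambda(z)=\Lambda_{\theta(z)}$. We let $\Ad$ be the set of \emph{admissible} $z$, those for which
\begin{equation}\label{adm}
 B(z,2\Lambda(z))\subset D_\delta
 \quad\text{and}\quad
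 |\nabla h(y)-\nabla h(z)|\le\frac{\jb{\nabla h(z)}}{10}\ \text{ on this ball}.
\end{equation}
On this ball $\theta(z)/\theta(y)\in[0.9,1.1]$, and by \eqref{geo} we have $\theta(z)\ge\delta/3$. The approximation is
\begin{equation}\label{ugb}
 \begin{gathered}
 u_{GB}=u_{\rm dir}-u_{\rm ref},\\
 u_{\rm dir}(x)=e^{ikt}\one_{x\notin\Sigma},\qquad
 u_{\rm ref}(x)=\int_{\Ad}\one_{H_z}(x)\,v_{\rm beam}(x;z)\,dz.
 \end{gathered}
\end{equation}
It uses only $h$ and $\nabla h$. No curvature of $\Gamma$ enters. The direct field may also be replaced by a superposition of beams; see Remark~\ref{rem:dir}.

\section{Properties of the beams}\label{sec:beams}

\begin{lem}\label{beamlem}
Let $\delta/3\le\theta\le1$.
\begin{itemize}
\item[(i)] We have $|b_\theta|+k^{-1}|\nabla b_\theta|\le C(k\theta)^n$.
\item[(ii)] The beam $b_\theta$ is negligible on $\{5|y|\ge\theta|t|+\Lambda_\theta\}$.
\item[(iii)] If $\theta=1/\jb q$, then $b_\theta\circ\Rf_q$ is negligible on
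$$\{|y|\ge\Lambda_\theta,\ \ 10\,\theta|t-q\cdot y|\le|y|\}.$$
\item[(iv)] If $|q|\le1/\theta$, then
$$
 \int_{\R^n}b_\theta\big(x-(z,q\cdot z)\big)e^{ikq\cdot z}\,dz=e^{ikt},
$$
and this may be differentiated under the integral sign.
\end{itemize}
\end{lem}

\begin{proof}
The density $g_\theta$ is supported in $|\xi-\omega|\le\theta/20$, which gives (i).

For (ii), suppose first that $|x|\ge k$. On the given set $|x|\le6|y|/\theta$. On the support of $g_\theta$, the spherical gradient of $\xi\cdot x$ therefore has length at least $|y|-\theta|x|/20\ge\theta|x|/10$. Each integration by parts gains a factor $CL^2/(k\theta^2|x|)\le CL^2/|x|$, which proves the claim.

When $|x|\le k$ we may drop $\psi$, at the cost of a power of $k$ times $e^{-L^2/3200}$. Let $p=L^2/(k\theta^2)$. Since $|\xi-\omega|^2=2-2\xi\cdot\omega$, the integral in \eqref{beam} becomes
$$
 e^{-kp}\int_{S^n}e^{ik\xi\cdot\zeta}\,dS(\xi),\qquad \zeta=x-ip\,\omega .
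$$
By rotation invariance and analyticity, the last integral is unchanged if $\xi\cdot\zeta$ is replaced by $(\xi\cdot\omega)\sqrt{\zeta\cdot\zeta}$. Write $\sqrt{\zeta\cdot\zeta}=\alpha-i\beta$. Then $\alpha^2-\beta^2=|x|^2-p^2$ and $\alpha\beta=pt$, so that
$$
 (p^2+\alpha^2)(p^2-\beta^2)=p^2|y|^2.
$$
It follows that $|\beta|\le p$ and $\alpha^2\le|x|^2$. The expression is thus bounded by
$$
 Ce^{-k(p-|\beta|)}\le C\exp\Big(-\frac{kp|y|^2}{2(p^2+|x|^2)}\Big).
$$
On the larger set $\{6|y|\ge\theta|t|+\Lambda_\theta\}$ we have $p+|x|\le7|y|/\theta$, and the bound is at most $Ce^{-L^2/98}$. This set contains a $1/k$-neighbourhood of the set in (ii), so interior estimates for $P$ give the bounds on the derivatives.

For (iii), let $(y',t')=\Rf_q(y,t)$. By \eqref{refl}, $|y'|\ge0.8|y|$ and $\theta|t'|\le1.1|y|$. Hence (ii) applies.

For (iv), write $\xi=(\eta,\xi_t)$ with $\xi_t=\sqrt{1-|\eta|^2}$. The integrand depends on $z$ through $e^{-ikz\cdot\eta'}$, where $\eta'=\eta+(\xi_t-1)q$. On the ball $|\eta|\le\theta/20$ the derivative of $\eta\mapsto\eta'$ differs from the identity by less than $1/10$, so $\eta'$ can be used as the variable of integration. The integrand in (iv) is then the Fourier transform of a $C_c^\infty$ function of $\eta'$. Fourier inversion gives its value at $\eta'=0$. There $\xi=\omega$, and $g_\theta$ and the Jacobians equal one.
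\end{proof}

Next we replace $u_{\rm ref}$ by a function that solves the equation up to a negligible error. For $z\in\Ad$ let $\sigma=t-h(z)-\nabla h(z)\cdot(y-z)$, and define on $\Omega$
$$
 \chi_z^0=(1-\psi(k\sigma))\one_{\sigma<0},\qquad
 \chi_z=\chi_z^0+(1-\chi_z^0)\,\psi\Big(\frac{|y-z|}{\Lambda(z)}\Big)\one_{t<h(y)}.
$$
The last indicator is locally constant on $\Omega\cap\{y\in D\}$. Hence $\chi_z$ is smooth in $\Omega$, with derivatives bounded by powers of $k$. We set
$$
 V_{\rm ref}(x)=\int_\Ad\chi_z(x)\,v_{\rm beam}(x;z)\,dz.
$$

\begin{lem}\label{reflem}
The function $V_{\rm ref}$ is outgoing and $PV_{\rm ref}$ is negligible in $\Omega$. Moreover,
$$
 \|V_{\rm ref}-u_{\rm ref}\|_{L^2(\Omega)}\lesssim k^{-1/4},
$$
and the norm over $\{t>1\}$ is $O(k^{-N})$ for all $N$.
\end{lem}

\begin{proof}
We have $\Rf_{\nabla h(z)}\omega\cdot\nu(x_z)=\theta(z)$. So $\chi_zv_{\rm beam}$ is of the form \eqref{herglotz} with $\eta=\nu(x_z)$, and it is outgoing, uniformly in $z$ for fixed $k$.

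For $|y-z|<\Lambda(z)$ we have $\chi_z=\one_{t<h(y)}$, and so $\nabla\chi_z=0$. For $|y-z|\ge\Lambda(z)$, both $\nabla\chi_z$ and $\chi_z-\one_{H_z}$ vanish unless $-2/k\le\sigma\le0$, or
$$
 |y-z|\le2\Lambda(z)\quad\text{and}\quad 0\le\sigma\le h(y)-h(z)-\nabla h(z)\cdot(y-z).
$$
In both cases $10\,\theta(z)|\sigma|\le|y-z|$, in the second by \eqref{adm}. The beam is then negligible by Lemma~\ref{beamlem}(iii). This proves the claim about $PV_{\rm ref}$.

It also shows that, up to $O(k^{-N}\jb x^{-N})$, the difference $V_{\rm ref}-u_{\rm ref}$ comes from those $z$ with $|y-z|<\Lambda(z)$ for which $x$ lies between the tangent plane and $\Gamma_0$. For such $z$ we have $\theta(z)\approx\theta(y)$. By Lemma~\ref{beamlem}(i) their total contribution is $\lesssim1$. It is supported in
$$
 \{y\in D_\delta,\ \ 0<h(y)-t\le CL^2k^{-1}\jb{\nabla h(y)}^2\}.
$$
This set lies in $\{t<1\}$, and its volume is $\lesssim k^{-1}\delta^{-1}=k^{-1/2}$ by \eqref{geo}.
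\end{proof}

We also need a wave that forms the shadow.

\begin{lem}\label{dirlem}
There is $W\in C^\infty(\R^d)$ such that $W=e^{ikt}$ near $K$, the function $\kappa(t)W$ is outgoing, and $PW$ is negligible. For $|t|\le R+1$ we have $|W|+k^{-1}|\nabla W|\lesssim1$, and $W-e^{ikt}\one_D(y)$ is negligible where $\dist(y,\partial D)\ge CL\delta$.
\end{lem}

\begin{proof}
Let $r_0=(R+2)L\delta$ and
$$
 W_0(x)=\int_{\dist(z,D)<r_0}b_{L\delta}(y-z,t)\,dz.
$$
Then $PW_0=0$, and $\kappa W_0$ is of the form \eqref{herglotz}. For $|t|\le R+1$ the integrand is negligible when $5|y-z|\ge r_0$, by Lemma~\ref{beamlem}(ii). Together with (i), this gives the bounds, and shows that $W_0$ is negligible where $\dist(y,D)\ge2r_0$. By (iv) with $q=0$, the function $W_0-e^{ikt}$ is negligible where $\dist(y,D)\le r_0/2$. We take $W=W_0+\chi_K(e^{ikt}-W_0)$, where $\chi_K$ equals one near $K$, is supported within distance $\delta$ of $K$, and has derivatives bounded by powers of $k$.
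\end{proof}

\begin{rem}\label{rem:dir}
The upper bound in Theorem~\ref{main} remains true if $u_{\rm dir}$ is replaced by $\int\one_{(z,t)\notin\Sigma}\,b_{L\delta}(y-z,t)\,dz$, that is, by beams of the usual width which stop at the obstacle. Indeed, the same argument shows that in $B_R$ the difference is $\lesssim1$, and negligible at distance at least $CL\delta$ from the boundary of the convex set $\Sigma$.
\end{rem}

\section{Estimates of the boundary residual}\label{sec:res}

\subsection{Decomposition by the angle of incidence}

Choose the integer $J$ with $3/\delta\le2^J<6/\delta$. In this section $0\le j\le J$, and
$$
 M=2^j,\qquad r=r_j=\frac{2^j}{k},\qquad
 G_j(q)=\psi\Big(\frac{\jb q}{2^j}\Big)-\psi\Big(\frac{\jb q}{2^{j-1}}\Big).
$$
The function $G_j$ is supported in $M/2\le\jb q\le2M$, and $\sum_jG_j(\nabla h)=1$ on $D_\delta$. With $\theta=1/\jb q$, let
$$
 \Psi_j(x;q)=G_j(q)\,\psi(|y|/\Lambda_\theta)\,e^{-ikt}\,b_\theta(\Rf_qx),\qquad
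 I_j(x)=\int_\Ad\Psi_j\big(x-x_z;\nabla h(z)\big)\,dz.
$$
Since $\chi_z^0=0$ near $K$, we have
\begin{equation}\label{trace}
 V_{\rm ref}=e^{ikt}\sum_{j=0}^JI_j\ \text{ near }\Gamma_0,\qquad
 V_{\rm ref}=0\ \text{ near }\Gamma\setminus\Gamma_0.
\end{equation}
By \eqref{adm}, $I_j$ and $\nabla I_j$ vanish at $x_y$ unless
\begin{equation}\label{supp}
 y\in D_\delta\quad\text{and}\quad M/4\le\jb{\nabla h(y)}\le4M.
\end{equation}

\begin{lem}\label{symbol}
The function $\Psi_j$ is supported in $|y|\le4L^2r$. For $|t|\le12L^2Mr$ and $|\alpha|+l+|\beta|\le2$,
$$
 |\partial_y^\alpha\partial_t^l\partial_q^\beta\Psi_j|\lesssim r^{-n-|\alpha|}(Mr)^{-l}M^{-|\beta|}.
$$
\end{lem}

\begin{proof}
The first claim holds since $\Lambda_\theta\le2L^2r$. In \eqref{beam} put $\xi=(\theta\eta,1-\theta^2s)$, where $s=|\eta|^2/(1+\sqrt{1-\theta^2|\eta|^2})$. Then $e^{-ikt}b_\theta(x)=(k\theta)^n\phi(k\theta y,k\theta^2t,\theta)$ with
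$$
 \phi(Y,T,\theta)=(2\pi)^{-n}\int_{|\eta|\le1/20}\frac{\psi(40\sqrt{2s})\,e^{-L^2s}}{1-\theta^2s}\,e^{i(Y\cdot\eta-Ts)}\,d\eta.
$$
The derivatives of $\phi$ up to order two are $\lesssim1$ for $|Y|+|T|\le CL^2$ and $0\le\theta\le1$. By \eqref{refl},
$$
 e^{-ikt}b_\theta(\Rf_qx)=(k\theta)^ne^{-2iS}\phi\big(k\theta y+2S\theta q,\ k\theta^2t-2\theta^2S,\ \theta\big),
$$
where $S=k\theta^2(t-q\cdot y)$. Now use the variables $Y=y/r$, $T=t/(Mr)$ and $Q=q/M$. On the support of $G_j$, the function $\lambda=M\theta=(M^{-2}+|Q|^2)^{-1/2}$ lies in $[1/2,2]$ and has bounded derivatives in $Q$. Since
$$
 k\theta=\lambda/r,\qquad k\theta^2t=\lambda^2T,\qquad S=\lambda^2(T-Q\cdot Y),\qquad \theta q=\lambda Q,
$$
the bounds follow from the chain rule.
\end{proof}

\subsection{Comparison with a flat boundary}

Let $f_j=\psi(\jb{\nabla h}/2^j)\one_{D_\delta}$. Then $f_{-1}=0$, $f_J=\one_{D_\delta}$, and $f_j-f_{j-1}=G_j(\nabla h)$ on $D_\delta$. The next lemma says that on most of $\Gamma_0$ the beams add up to the locally reflected plane wave.

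\begin{lem}\label{flat}
There is $\epsilon_j:D_\delta\to[0,1]$ with $\int\epsilon_j\,dy\lesssim r$ and the following property. For $y\in D_\delta$, with $q=\nabla h(y)$, $\theta=\theta(y)$ and $I_j$ evaluated at $x_y$, each of the quantities
\begin{gather*}
 |I_j-G_j(q)|,\qquad r\,|\nabla_yI_j-2ik\theta^2q\,G_j(q)|,\qquad Mr\,|\partial_tI_j+2ik\theta^2G_j(q)|,\\
 \osc_{B(y,3r)}f_j,\qquad \osc_{B(y,3r)}f_{j-1}
\end{gather*}
is $\lesssim\epsilon_j(y)+k^{-1}$.
\end{lem}

\begin{proof}
Let $h_{8M}$ be the Lipschitz truncation of $h$ from (P3), and let $B=B(y,8L^2r)$. Define
$$
 \epsilon_j(y)=\min\big(1,\ M^{-1}\osc_B\nabla h_{8M}\big)\quad\text{if }B\subset D_\delta,
$$
and $\epsilon_j(y)=1$ otherwise. Then $\int\epsilon_j\,dy\le CL^2r$ by (P2) and Lemma~\ref{osclem}.

If $z\in\Ad$ contributes to $I_j(x_y)$ or its gradient, then $|h(y)-h(z)|\le9L^2Mr$ by \eqref{adm}. Lemma~\ref{symbol} thus shows that all five quantities are $\lesssim1$. We may therefore assume that $\epsilon:=\epsilon_j(y)<1/40$.

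If $\jb{\nabla h}>2M$ throughout $B$, all five quantities vanish. Otherwise $B$ contains a point where $\jb{\nabla h}\le2M$. There $\nabla h_{8M}=\nabla h$, so $|\nabla h_{8M}|<3M$ on $B$. By (P3), $h=h_{8M}$ on $B$, and hence
$$
 \osc_B\nabla h\le M\epsilon.
$$
This gives the bounds for $f_j$ and $f_{j-1}$. It also shows that every $z$ with $|z-y|\le4L^2r$ and $G_j(\nabla h(z))\ne0$ is admissible. Consequently, for $|\alpha|\le1$,
$$
 \partial_x^\alpha I_j(x_y)=\int_{|z-y|\le4L^2r}\partial_x^\alpha\Psi_j\big(y-z,\,h(y)-h(z);\,\nabla h(z)\big)\,dz.
$$
In this integral
$$
 |h(y)-h(z)-q\cdot(y-z)|\le4L^2Mr\epsilon,\qquad |\nabla h(z)-q|\le M\epsilon.
$$
By Lemma~\ref{symbol} we can replace $h$ by its tangent plane at $y$. The errors in $I_j$, $r\nabla_yI_j$ and $Mr\partial_tI_j$ are $\lesssim\epsilon$. What remains is
$$
 \int\partial_x^\alpha\Psi_j(w,q\cdot w;q)\,dw.
$$
By Lemma~\ref{beamlem}(iii), removing the factor $\psi(|w|/\Lambda_\theta)$ changes this by $O(k^{-N})$. Since $\Rf_q$ fixes the points $(z,q\cdot z)$, Lemma~\ref{beamlem}(iv) and \eqref{refl} show that the resulting integral is the derivative $\partial_x^\alpha$, at $x=0$, of
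$$
 G_j(q)\,e^{-ikt}e^{ik\omega\cdot\Rf_qx}=G_j(q)\,e^{-2ik\theta^2(t-q\cdot y)}.
$$
This gives the three stated values.
\end{proof}

\begin{rem}
The proof shows that $z\in D_\delta$ is admissible if $G_j(\nabla h(z))\ne0$ and $\epsilon_j(z)<1/40$ for some $j$. The discarded rays therefore have measure $|D\setminus\Ad|\lesssim k^{-1/2}$.
\end{rem}

\subsection{The residual}

The functions $f_j$ are rough, and we regularize them from below. Let $\beta_r$ be a standard mollifier supported in $B(0,r)$, and put
$$
 \chi_j=\beta_{r_j}*\underline f_j,\qquad \underline f_j(y)=\inf_{B(y,2r_j)}f_j,\qquad \chi_{-1}=0.
$$
Then $0\le\chi_j\le f_j$ and
\begin{equation}\label{chij}
 |\chi_j-f_j|(y)+r_j|\nabla\chi_j(y)|\le C\osc_{B(y,3r_j)}f_j.
\end{equation}
The function $\chi_J$ vanishes outside $D_\delta$, equals one on $D_{19\delta}$, and satisfies $|\partial^\alpha\chi_J|\le C_\alpha\delta^{-|\alpha|}$. We define the Lipschitz functions
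$$
 \gamma_j(y)=\chi_j(y)-\chi_{j-1}(y)-I_j(x_y),
$$
extended by zero outside $D$. By \eqref{trace},
\begin{equation}\label{sumgamma}
 e^{ikt}\chi_J-V_{\rm ref}=e^{ikt}\sum_{j=0}^J\gamma_j\quad\text{on }\Gamma_0.
\end{equation}

\begin{lem}\label{reslem}
Where $\gamma_j\neq0$ we have $y\in D_\delta$ and $\jb{\nabla h(y)}\le4M$. Moreover,
\begin{gather}
 \|\gamma_j\|_{L^2(\R^n)}+r\|\nabla\gamma_j\|_{L^2(\R^n)}\lesssim r^{1/2},\label{resest}\\
 \big\|\partial_\nu V_{\rm ref}-ik\theta(y)e^{ikt}\one_{D_\delta}(y)\big\|_{L^2(\Gamma_0)}\lesssim k^{1/2}.\label{normest}
\end{gather}
\end{lem}

\begin{proof}
The first claim follows from \eqref{supp} and $\chi_j\le f_j$. The gradient of $y\mapsto I_j(x_y)$ is $\nabla_yI_j+q\,\partial_tI_j$. In this combination the main terms in Lemma~\ref{flat} cancel. With \eqref{supp} and \eqref{chij} we get
$$
 |\gamma_j|+r|\nabla\gamma_j|\lesssim\epsilon_j+k^{-1}.
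$$
Since $\epsilon_j\le1$ and $r\ge1/k$, this proves \eqref{resest}. Next,
$$
 e^{-ikt}\partial_\nu(e^{ikt}I_j)=\theta\,(q\cdot\nabla_yI_j-\partial_tI_j-ikI_j).
$$
Here the main terms add up to $ik\theta G_j(q)$. The remainder vanishes outside \eqref{supp}, and is $\lesssim(k/M)(\epsilon_j+k^{-1})$. As $dS\le4M\,dy$ there, its squared $L^2(\Gamma_0)$ norm is $\lesssim k^2r/M=k$. Summing over the $O(L)$ values of $j$ gives \eqref{normest}.
\end{proof}

\section{Solution estimates}\label{sec:sol}

By \eqref{resest}, the boundary values of $\gamma_j$ may have squared $L^2(\Gamma)$ norm as large as $M^2/k$, which is not small near grazing. To correct them we must use that they oscillate like a wave that is nearly tangent to $\Gamma$. The following lemma does this without any smoothness of $h$.

\begin{lem}\label{corr}
Let $1\le M\le24/\delta$. Let $\gamma$ be Lipschitz on $\R^n$, with $y\in D_\delta$ and $\jb{\nabla h(y)}\le M$ wherever $\gamma(y)\neq0$. Suppose that
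$$
 \|\gamma\|_{L^2}+\frac Mk\|\nabla\gamma\|_{L^2}\le E:=A\Big(\frac Mk\Big)^{1/2}.
$$
Then there is $V\in H^1(\Omega)$, supported in $\{|y|\le1,\ |t|\le R+1\}$, whose trace is $e^{ikt}\gamma(y)$ on $\Gamma_0$ and zero on $\Gamma\setminus\Gamma_0$, such that
$$
 k\|V\|_{L^2(\Omega)}+\|PV\|_{L^2(\Omega)}+\|\partial_\nu V\|_{L^2(\Gamma)}\le CAk^{3/4}.
$$
\end{lem}

\begin{proof}
Let $\tilde h$ be any Lipschitz function on $\R^n$ which equals $h$ on $D_{\delta/2}$ and is constant outside a compact set. Put
$$
 \G=\{t<\tilde h(y)\},\qquad \mu=\jb{\nabla\tilde h},\qquad \tau=M\delta\le24.
$$
By the Lax--Milgram lemma, the equation $Pv=(2ik/\tau)v$ has a unique solution $v\in H^1(\G)$ with trace $e^{ikt}\gamma$, and $v$ decays exponentially. The function $a=e^{-ikt}v$ satisfies
\begin{equation}\label{aeq}
 \Delta a+2ik\,a_t-\frac{2ik}\tau a=0\ \text{ in }\G,\qquad a(y,\tilde h(y))=\gamma(y).
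\end{equation}
We write $\|\cdot\|_\G$ for the norm of $L^2(\G)$. On the graph we use the measure $dy$ and write $\|\cdot\|$ for the $L^2$ norm. There $\nabla_ya=\nabla\gamma-a_t\nabla\tilde h$, so the conormal derivative is
$$
 a_N:=a_t-\nabla\tilde h\cdot\nabla_ya=\mu^2a_t-\nabla\tilde h\cdot\nabla\gamma.
$$
It follows that, on the graph,
\begin{equation}\label{alg}
 \re(\bar a_ta_N)-\tfrac12|\nabla a|^2=\tfrac12\big(\mu^2|a_t|^2-|\nabla\gamma|^2\big),\qquad
 |a_N|\le\mu\big(\mu|a_t|+|\nabla\gamma|\big).
\end{equation}

Multiply \eqref{aeq} by $\bar a$ and integrate over $\G$. With $Z=\int\bar\gamma\,a_N\,dy$, the imaginary and real parts are
\begin{equation}\label{energy}
 \frac{2k}\tau\|a\|_\G^2=k\|\gamma\|^2+\im Z,\qquad
 -2k\im\int_\G\bar a\,a_t\,dx=\|\nabla a\|_\G^2-\re Z.
\end{equation}
Multiplying by $\bar a_t$ instead and taking the real part gives
$$
 \int\Big(\re(\bar a_ta_N)-\tfrac12|\nabla a|^2\Big)dy-\frac{2k}\tau\im\int_\G\bar a\,a_t\,dx=0.
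$$
Inserting \eqref{alg} and \eqref{energy}, we obtain the key identity
\begin{equation}\label{key}
 \tfrac12\|\mu a_t\|^2+\frac1\tau\|\nabla a\|_\G^2=\tfrac12\|\nabla\gamma\|^2+\frac1\tau\re Z.
\end{equation}
Since $\mu\le M$ where $\gamma\neq0$, we have
$$
 |Z|\le M\|\gamma\|\big(\|\mu a_t\|+\|\nabla\gamma\|\big).
$$
The slope of $\tilde h$ elsewhere plays no role. As $M/\tau=k^{1/2}\le24k/M$, we conclude from \eqref{key}, and then from \eqref{energy}, that
\begin{equation}\label{abounds}
 \|\mu a_t\|\le C\frac{kE}M,\qquad
 \|\nabla a\|_\G\le C\tau^{1/2}\frac{kE}M,\qquad
 \|a\|_\G\le C\tau^{1/2}E.
\end{equation}

Choose $\tilde\chi\in C_c^\infty(D_{\delta/2})$ equal to one near $\overline{D_\delta}$, with $|\partial^\alpha\tilde\chi|\le C_\alpha\delta^{-|\alpha|}$, and let $\chi=\kappa(t)\tilde\chi(y)$. Define $V=\chi e^{ikt}a$ for $y\in D$, $t<h(y)$, and $V=0$ in the rest of $\Omega$. This function has the stated support and trace. Where it is nonzero,
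$$
 e^{-ikt}PV=\frac{2ik}\tau\chi a+2\nabla\chi\cdot\nabla a+(\Delta\chi+2ik\chi_t)a.
$$
Using \eqref{abounds} and $M=\tau k^{1/2}$, we get
$$
 k\|V\|_{L^2}+\|PV\|_{L^2}\le Ck(\tau^{-1/2}+\tau^{1/2})E\le Ck\tau^{-1/2}E=CAk^{3/4}.
$$
Finally, $\partial_\nu V=-e^{ikt}\mu^{-1}(\tilde\chi a_N+ik\gamma)$ on $\Gamma_0$, and $\mu\le6/\delta$ on $D_{\delta/2}$. By \eqref{alg} and \eqref{abounds},
$$
 \|\partial_\nu V\|^2_{L^2(\Gamma)}\le C\Big(\delta^{-1}\frac{k^2}{M^2}+k^2\Big)E^2
 =CA^2\Big(\frac{k^{3/2}}M+kM\Big)\le CA^2k^{3/2}.
$$
This completes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

By Lemma~\ref{reslem} we can apply Lemma~\ref{corr} to $\gamma_j$, with $M=2^{j+2}$ and $A\lesssim1$. Let $V_{\rm cor}$ be the sum of the $J+1=O(L)$ resulting functions. Then
\begin{equation}\label{corest}
 k\|V_{\rm cor}\|_{L^2(\Omega)}+\|PV_{\rm cor}\|_{L^2(\Omega)}+\|\partial_\nu V_{\rm cor}\|_{L^2(\Gamma)}\lesssim k^{3/4}.
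\end{equation}
With $W$ from Lemma~\ref{dirlem}, define on $\Omega$
$$
 U_{\rm dir}=e^{ikt}-\kappa(t)\big(W-\chi_J(y)e^{ikt}\one_{t<h(y)}\big),\qquad
 U=U_{\rm dir}-V_{\rm ref}-V_{\rm cor}.
$$
Near $\Gamma_0$ we have $U_{\rm dir}=\chi_Je^{ikt}$, and near the rest of $\Gamma$ we have $U_{\rm dir}=0$. So $U=0$ on $\Gamma$, by \eqref{trace} and \eqref{sumgamma}. By Lemmas~\ref{reflem} and \ref{dirlem}, $U-e^{ikt}$ is outgoing.

Up to a negligible term,
$$
 PU_{\rm dir}=\kappa e^{ikt}\one_{t<h(y)}\Delta\chi_J-(\kappa''+2\kappa'\partial_t)(W-\chi_Je^{ikt}).
$$
Both terms are $\lesssim k$, and they are negligible outside
$$
 \mathcal N=\{\dist(y,\partial D)\le CL\delta,\ |t|\le R+1\}.
$$
This set has volume $\lesssim k^{-1/2}$ by (P2). Together with Lemma~\ref{reflem} and \eqref{corest}, this gives $\|\jb xPU\|_{L^2(\Omega)}\lesssim k^{3/4}$. Applying Lemma~\ref{stab} to $u-U$, we find
\begin{equation}\label{uU}
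 k\|u-U\|_{L^2(\Omega\cap B_R)}+\|\partial_\nu(u-U)\|_{L^2(\Gamma)}\lesssim k^{3/4}.
\end{equation}

\subsection{The upper bound in Theorem~\ref{main}}

We split the error as
$$
 u-u_{GB}=(u-U)+(U_{\rm dir}-u_{\rm dir})-(V_{\rm ref}-u_{\rm ref})-V_{\rm cor}.
$$
In $\Omega\cap B_R$ the second term is $\lesssim1$, and it is negligible outside $\mathcal N$. Its $L^2$ norm is therefore $\lesssim k^{-1/4}$. The other three terms have the same bound, by \eqref{uU}, Lemma~\ref{reflem} and \eqref{corest}.

\subsection{The lower bound in Theorem~\ref{main}}

Let $\mathcal E=\|u-u_{GB}\|_{L^2(\Omega\cap B_R)}+k^{-1}$ and $w=u+V_{\rm ref}$. Consider the cylinder $\{|y|<2,\ 2<t<3\}$, which lies in $\Omega\cap B_R$. By Lemma~\ref{reflem}, $Pw$ is negligible there, and $w-e^{ikt}\one_{y\notin D}$ has $L^2$ norm at most $C\mathcal E$. Fix $\vartheta\in C_c^\infty(2,3)$ with integral one, and put
$$
 F(y)=\int\vartheta(t)e^{-ikt}w(y,t)\,dt.
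$$
Then $\|F-\one_{y\notin D}\|_{L^2(|y|<2)}\le C\mathcal E$. We integrate by parts in $t$ and use that $\vartheta'$ and $\vartheta''$ have integral zero. Up to a negligible term,
$$
 \Delta_yF=-\int(\vartheta''-2ik\vartheta')\big(e^{-ikt}w-\one_{y\notin D}\big)\,dt.
$$
Interior elliptic regularity gives $\|F\|_{H^2(|y|<3/2)}\le C(k\mathcal E+1)\le Ck\mathcal E$.

Let $\mathsf Df(y)=f(y+\delta e_1)+f(y-\delta e_1)-2f(y)$. In $L^2(|y|<5/4)$ we obtain
$$
 \|\mathsf D\one_D\|\le\|\mathsf DF\|+C\mathcal E\le C\delta^2k\mathcal E+C\mathcal E\le C\mathcal E.
$$
On the other hand, every line parallel to $e_1$ that passes within $\rho/2$ of the origin meets $D$ in an interval of length at least $\rho$. On such a line $|\mathsf D\one_D|=1$ on an interval of length $\delta$. Hence $\mathcal E\ge c\,\delta^{1/2}=c\,k^{-1/4}$, and the lower bound follows for $k\ge k_0$. Theorem~\ref{main} is proved.

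\subsection{Proof of Theorem~\ref{kirchhoff}}

By \eqref{corest} and \eqref{uU} it is enough to consider $\partial_\nu(U_{\rm dir}-V_{\rm ref})$, which vanishes outside $\Gamma_0$. On $\Gamma_0$ we have $\partial_\nu e^{ikt}=-ik\theta e^{ikt}$ and $|\nabla\chi_J|\le Ck^{1/2}$. By \eqref{normest},
$$
 \big\|\partial_\nu(U_{\rm dir}-V_{\rm ref})-(\chi_J+\one_{D_\delta})\,\partial_\nu e^{ikt}\big\|_{L^2(\Gamma_0)}\lesssim k^{1/2}.
$$
The factor $\chi_J+\one_{D_\delta}$ equals $2$ on $D_{19\delta}$. The remaining part of $\Gamma_0$ contributes at most
$$
 C\int_{D\setminus D_{19\delta}}k^2\theta\,dy\le Ck^{3/2}
$$
to the squared norm. This proves the first statement. By Green's formula the total cross section is
$$
 \lim_{s\to\infty}\int_{|x|=s}|u-e^{ikt}|^2\,dS=-\frac1k\im\int_\Gamma e^{-ikt}\partial_\nu u\,dS.
$$
The second statement follows, since $\int_{\Gamma_0}\theta\,dS=|D|$. \qed

\section{Properties of convex functions}\label{sec:convex}

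We have used the following standard facts and one consequence of convexity.

\begin{itemize}
\item[(P1)] The function $h$ is differentiable almost everywhere. Since it lies above its tangent planes and $|h|\le1$, we have $|\nabla h(y)|\le2/\dist(y,\partial D)$.

\item[(P2)] The boundary of a convex subset of a fixed ball has bounded area. The points within distance $r\le1$ of that boundary form a set of measure at most $Cr$.

\item[(P3)] The function $h_M(y)=\inf_{z\in D}\,(h(z)+M|y-z|)$ is convex and $M$-Lipschitz on $\R^n$. If $y\in D$ and $|\nabla h(y)|\le M$, then $h_M$ lies between $h$ and its tangent plane at $y$, so $\nabla h_M(y)=\nabla h(y)$. If $y\in D$ and $|\nabla h_M(y)|<M$, then $h_M(y)=h(y)$. Indeed, otherwise a minimizing sequence has a limit point $z\ne y$, and $h_M$ decreases at the rate $M$ from $y$ towards $z$.
\end{itemize}

\begin{lem}\label{osclem}
If $f$ is convex and $M$-Lipschitz on $\R^n$ and $0<r\le1$, then
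$$
 \int_{|y|<1}\osc_{B(y,r)}\nabla f\,dy\le CMr.
$$
\end{lem}

\begin{proof}
Let $s=2\sqrt n\,r$ and
$$
 S(y)=\sum_{i=1}^n\big(f(y+se_i)+f(y-se_i)-2f(y)\big).
$$
Each term is nonnegative. It is also the difference of two translates of the function $f(\cdot+se_i)-f$, which is bounded by $Ms$. Its integral over $-1<y_i<1$ is therefore at most $2Ms^2$. Hence $\int_{|y|<1}S\,dy\le CMr^2$.

Now let $g\ge0$ be the difference between $f$ and its tangent plane at $y$. The ball $B(y,2r)$ lies in the convex hull of the points $y\pm se_i$, so $g\le S(y)$ on it. As in (P1), it follows that $|\nabla g|\le S(y)/r$ on $B(y,r)$. Thus $\osc_{B(y,r)}\nabla f\le2S(y)/r$, and the lemma follows.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{stab}}

Let $F=Pw$, $\hat x=x/|x|$ and
$$
 \mathcal Mw=x\cdot(\nabla w-ik\hat xw)+\frac n2w.
$$
The Morawetz--Ludwig identity \cite{ML} reads
$$
 2\re(\overline{\mathcal Mw}\,F)=\nabla\cdot\Big[2\re(\overline{\mathcal Mw}\,\nabla w)+(k^2|w|^2-|\nabla w|^2)x\Big]-|\nabla w-ik\hat xw|^2.
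$$
For outgoing $w$ the radial component of the bracket is $O(|x|^{-n-1})$. On $\Gamma$ its normal component is $(x\cdot\nu)|\partial_\nu w|^2$, and $x\cdot\nu\ge\rho$ by \eqref{fat}. With norms in $L^2(\Omega)$, put
$$
 X=\|\nabla w-ik\hat xw\|,\qquad Y=k\|\jb x^{-1}w\|,\qquad \mathcal F=\|\jb xF\|.
$$
Integrating the identity over $\Omega$ gives
\begin{equation}\label{A1}
 X^2+\rho\|\partial_\nu w\|^2_{L^2(\Gamma)}\le(2X+nY/k)\,\mathcal F.
\end{equation}
Extend $w$ and $F$ by zero to $K$. For almost every $s$, Green's formula gives
$$
 \im\int_{|x|=s}\bar w\,\hat x\cdot\nabla w\,dS=\im\int_{|x|<s}\bar wF\,dx,
$$
and hence
$$
 k^2\int_{|x|=s}|w|^2\,dS\le\int_{|x|=s}|\nabla w-ik\hat xw|^2\,dS+2Y\mathcal F.
$$
Multiplying by $\jb s^{-2}$ and integrating in $s$, we get $Y^2\le X^2+\pi Y\mathcal F$. Together with \eqref{A1}, this yields $X+Y+\|\partial_\nu w\|_{L^2(\Gamma)}\le C\mathcal F$. \qed

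\begin{thebibliography}{99}

\bibitem{BHR} M.~Berra, M.~V. de~Hoop, and J.~L. Romero.
A multi-scale Gaussian beam parametrix for the wave equation: the Dirichlet boundary value problem. Preprint, 2017.

\bibitem{BAA} S.~Bougacha, J.-L. Akian, and R.~Alexandre.
Gaussian beams summation for the wave equation in a convex domain.
{\em Commun. Math. Sci.}, 7:973--1008, 2009.

\bibitem{CGLS} S.~N. Chandler-Wilde, I.~G. Graham, S.~Langdon, and E.~A. Spence.
Numerical-asymptotic boundary integral methods in high-frequency acoustic scattering.
{\em Acta Numer.}, 21:89--305, 2012.

\bibitem{CL} S.~N. Chandler-Wilde and S.~Langdon.
A Galerkin boundary element method for high frequency scattering by convex polygons.
{\em SIAM J. Numer. Anal.}, 45:610--640, 2007.

\bibitem{Cheverry} C.~Cheverry.
Propagation d'oscillations pr\`es d'un point diffractif.
{\em J. Math. Pures Appl.}, 75:419--467, 1996.

\bibitem{CD} M.~Costabel and M.~Dauge.
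Un r\'esultat de densit\'e pour les \'equations de Maxwell r\'egularis\'ees dans un domaine lipschitzien.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 327:849--854, 1998.

\bibitem{Deschamps} G.~A. Deschamps.
Gaussian beam as a bundle of complex rays.
{\em Electron. Lett.}, 7:684--685, 1971.

\bibitem{JK} D.~S. Jerison and C.~E. Kenig.
The Neumann problem on Lipschitz domains.
{\em Bull. Amer. Math. Soc.}, 4:203--207, 1981.

\bibitem{KVZ} R.~Killip, M.~Visan, and X.~Zhang.
Quintic NLS in the exterior of a strictly convex obstacle.
{\em Amer. J. Math.}, 138:1193--1346, 2016.

\bibitem{LR} O.~Lafitte and O.~Runborg.
Error estimates for Gaussian beams at a fold caustic.
{\em Asymptot. Anal.}, 135:209--255, 2023.

\bibitem{LRRT} H.~Liu, J.~Ralston, O.~Runborg, and N.~M. Tanushev.
Gaussian beam methods for the Helmholtz equation.
{\em SIAM J. Appl. Math.}, 74:771--793, 2014.

\bibitem{LRT13} H.~Liu, O.~Runborg, and N.~M. Tanushev.
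Error estimates for Gaussian beam superpositions.
{\em Math. Comp.}, 82:919--952, 2013.

\bibitem{LRT16} H.~Liu, O.~Runborg, and N.~M. Tanushev.
Sobolev and max norm error estimates for Gaussian beam superpositions.
{\em Commun. Math. Sci.}, 14:2037--2072, 2016.

\bibitem{Majda} A.~Majda.
High frequency asymptotics for the scattering matrix and the inverse problem of acoustical scattering.
{\em Comm. Pure Appl. Math.}, 29:261--291, 1976.

\bibitem{McLean} W.~McLean.
{\em Strongly Elliptic Systems and Boundary Integral Equations}.
Cambridge University Press, 2000.

\bibitem{MT} R.~B. Melrose and M.~E. Taylor.
Near peak scattering and the corrected Kirchhoff approximation for a convex obstacle.
{\em Adv. Math.}, 55:242--315, 1985.

\bibitem{ML} C.~S. Morawetz and D.~Ludwig.
An inequality for the reduced wave operator and the justification of geometrical optics.
{\em Comm. Pure Appl. Math.}, 21:187--203, 1968.

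\bibitem{Ralston} J.~Ralston.
Gaussian beams and the propagation of singularities.
In {\em Studies in Partial Differential Equations}, MAA Stud. Math. 23, pages 206--248, 1982.

\bibitem{WW} J.~Wang and M.~Williams.
Transport of nonlinear oscillations along rays that graze a convex obstacle to any order. Preprint, 2023.

\bibitem{Zheng} C.~Zheng.
Optimal error estimates for first-order Gaussian beam approximations to the Schr\"odinger equation.
{\em SIAM J. Numer. Anal.}, 52:2905--2930, 2014.

\end{thebibliography}

\end{document}
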